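\documentclass[letterpaper,reqno,11pt]{amsart}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\cost}{cost}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Cinematic curves and restricted projections]{A short proof of the $L^{3/2}$ estimate for cinematic curves, and of the restricted projection theorem in $\RR^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the $L^{3/2}$ estimate of Pramanik, Yang and Zahl for cinematic families of $C^2$ curves, and of their Kaufman-type restricted projection theorem. The proof sorts the pairs of intersecting curves into stars with a greedy algorithm, and controls the stars by a signed count of four-cycles. No incidence or lens-counting theorem is quoted. The doubling hypothesis is not needed, and the loss is polylogarithmic.
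\end{abstract}

\maketitle

\section{Introduction}
By a theorem of Marstrand \cite{Marstrand}, almost every orthogonal projection of a Borel set $Z\subset\RR^2$ onto a line has Hausdorff dimension $\min\{\dim Z,1\}$. Kaufman \cite{Kaufman} showed that for any smaller $s\geq 0$, the directions in which the dimension falls below $s$ form a set of dimension at most $s$. F\"assler and Orponen \cite{FO} conjectured that Marstrand's conclusion persists in $\RR^3$ when the directions are confined to a non-degenerate curve on the sphere. K\"aenm\"aki, Orponen and Venieri \cite{KOV} proved this for a circle of directions. The general case was settled independently by Gan, Guth and Maldague \cite{GGM}, who used decoupling, and by Pramanik, Yang and Zahl \cite{PYZ}, who obtained the following analogue of Kaufman's bound.

\begin{thm}[{\cite[Theorem 1.3]{PYZ}}]\label{thm_proj}
Let $I$ be a compact interval, and let $\gamma\colon I\to S^2$ be a $C^2$ curve such that $\gamma(\theta),\dot\gamma(\theta),\ddot\gamma(\theta)$ span $\RR^3$ for every $\theta\in I$. If $Z\subset\RR^3$ is analytic and $0\leq s<\min\{\dim Z,1\}$, then
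\[
\dim\{\theta\in I\colon \dim(Z\cdot\gamma(\theta))<s\}\leq s.
\]
\end{thm}

They deduced this from their main result, an estimate of Kakeya type for plane curves. The purpose of this paper is to give simpler proofs of both theorems.

\subsection{An $L^{3/2}$ estimate for cinematic curves}
We need two definitions. Write $\norm{h}=\sum_{i=0}^2\sup_I|h^{(i)}|$ for the norm on $C^2(I)$. (A maximum in place of the sum would serve equally well.)

\begin{defn}
Let $K\geq1$. A family $F$ of functions in $C^2(I)$ is \emph{$K$-cinematic} if every difference $h=f-g$ with $f,g\in F$ satisfies $\norm h\leq K$ and
\begin{equation}\label{eq_cin}
|h(x)|+|h'(x)|+|h''(x)|\geq K^{-1}\norm h\qquad\text{for all }x\in I.
\end{equation}
\end{defn}

\begin{defn}
A \emph{$(\delta,\alpha;C)_1$-set} is a union $A\subset[0,1]$ of intervals of length $\delta$ such that $|A\cap Q|\leq C\delta^{1-\alpha}|Q|^\alpha$ for every interval $Q$.
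\end{defn}

As in \cite[Section 3]{PYZ}, let $f^\delta=\{(x,y)\in I\times\RR\colon |y-f(x)|\leq\delta\}$. The next theorem contains the main result of that paper, \cite[Theorem 1.7]{PYZ}.

\begin{thm}\label{thm_main}
Let $\eps>0$, $K\geq1$ and $0<\alpha\leq\zeta\leq1$, and let $\delta>0$ be small enough in terms of $K$ and $\eps$. Let $F\subset C^2(I)$ be $K$-cinematic, and suppose that
\begin{equation}\label{eq_KT}
\#(F\cap B)\leq\delta^{-\eps}(r/\delta)^\zeta\qquad\text{for every ball $B\subset C^2(I)$ of radius $r\geq\delta$.}
\end{equation}
If $A$ is a $(\delta,\alpha;\delta^{-\eps})_1$-set and $E\subset A\times\RR$ is Borel, then
\begin{equation}\label{eq_main}
\int_E\Big(\sum_{f\in F}\one_{f^\delta}\Big)^{3/2}\leq\delta^{2-\alpha/2-\zeta/2-2\eps}\,\#F.
\end{equation}
\end{thm}

We will prove it in the following form. Here $F$ may contain several copies of the same function, and these count as different members of $F$.

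\begin{thm}\label{thm_weighted}
Let $0<\alpha\leq1$, $0<\delta\leq1/2$ and $M>0$. Let $F$ be a finite non-empty $K$-cinematic family, with repetitions allowed, such that
\begin{equation}\label{eq_F}
\#\{g\in F\colon\norm{f-g}\leq r\}\leq Mr^\alpha\qquad\text{for all $f\in F$ and $r\geq\delta$.}
\end{equation}
Let $\nu$ be a Borel measure on $I\cap[0,1]$ such that
\begin{equation}\label{eq_nu}
\nu(Q)\leq|Q|^\alpha\qquad\text{for every interval $Q$.}
\end{equation}
Then, with $\Lambda=\log_2(\#F/\delta)$,
\begin{equation}\label{eq_weighted}
\int\!\!\int_\RR\Big(\sum_{f\in F}\one_{f^\delta}(x,y)\Big)^{3/2}dy\,d\nu(x)\leq C(K)\,\Lambda^4M^{1/2}\delta^{1+\alpha/2}\,\#F.
\end{equation}
\end{thm}

\noindent\emph{Remarks.}
\begin{enumerate}[{\bf 1.}]
\item In \cite{PYZ} it is also assumed that $F$ lies in a doubling cinematic family, and that $E$ is a quasi-product, so that its vertical fibers are $(\delta,\alpha;\delta^{-\eps})_1$-sets too. We use neither assumption.

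\item For arcs of circles and $\alpha=\zeta=1$, Theorem \ref{thm_main} gives Wolff's circular maximal estimate \cite{Wolff97}; see the remarks after \cite[Theorem 1.7]{PYZ}.

\item One may use Euclidean neighborhoods of the graphs in \eqref{eq_main}, if $\delta$ is also small in terms of a bound $H$ for the slopes $|f'|$. Over $I$, these neighborhoods lie in the sets $f^{(1+H)\delta}$, so in Section \ref{sec_deduce} one applies Theorem \ref{thm_weighted} at scale $(1+H)\delta$. The remaining parts have area $O_H(\delta^2)$ each, and contribute the acceptable amount $O_H(\delta^2(\#F)^{3/2})$. Some bound on the slopes is necessary, and is implicit in \cite{PYZ}: the Euclidean $\delta$-neighborhood of a single oscillating graph can cover $[0,1]^2$.
\end{enumerate}

\subsection{From curves to projections}
The link between the two problems was found in \cite{KOV}. A point $z\in\RR^3$ determines the function $f_z(\theta)=z\cdot\gamma(\theta)$, and these functions form a cinematic family. If $F$ is a discrete model of a Frostman measure $\mu$ on $Z$, then $\sum_f\one_{f^\delta}(\theta,\cdot)$ is a discrete model of the projection of $\mu$ in the direction $\gamma(\theta)$. Thus \eqref{eq_weighted} can replace the energy estimate in Kaufman's argument. Since Theorem \ref{thm_weighted} allows repetitions and a general measure $\nu$, neither the exceptional set nor the projections of $Z$ have to be discretized.

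\subsection{Proof sketch of Theorem \ref{thm_weighted}, and earlier work}
The geometric proofs of Wolff's estimate in \cite{Wolff00,Schlag} bound the number of rectangles that are tangent to many circles, using cuttings, and then convert this into an integral estimate. Zahl \cite{Zahl} treats much more general families using real algebraic geometry, but requires them to be smooth. The only earlier proof of \eqref{eq_main} for $C^2$ curves that we know is the one in \cite{PYZ}. There the tangency rectangles are counted by closing the graphs into pseudo-circles, perturbing and sampling them, and quoting the theorem of Marcus and Tardos \cite{MT} that $n$ pseudo-circles form $O(n^{3/2}\log n)$ non-overlapping lenses. The passage to \eqref{eq_main} then takes two two-ends reductions, rectangles at two scales, and several rounds of pigeonholing.

We keep two ideas from \cite{PYZ}: to count lenses, and to turn near-tangencies into lenses by a vertical shift of size about $\delta$. However, we work with pairs of curves instead of rectangles. If $f^\delta$ meets $g^\delta$, then after localizing and ordering the pair, $\{f\leq g+2\delta\}$ is an interval, which we think of as the lens of the pair. Consider the pairs with $\norm{f-g}\sim t$ whose lens has length $\sim\ell$. A \emph{star} is a set of such pairs that have one curve in common, and whose lenses all contain the same point of a grid of spacing $\sim\ell$. Ignoring logarithms, there are three steps.
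\begin{enumerate}[(i)]
\item By Cauchy--Schwarz along the common curve, a star of size $d$ contributes at most $\delta(\delta/t)^{\alpha/2}\sqrt d$ to \eqref{eq_weighted}. The length $\ell$ cancels.
\item A set of pairs with no star larger than $k$ has at most $(kMt^\alpha)^{1/2}\#F$ elements. This is a count of four-cycles, which uses only that two curves meet at most twice.
\item Remove a largest star, and repeat. By (ii), the sizes of the removed stars satisfy $\sum\sqrt d\lesssim(Mt^\alpha)^{1/2}\#F$. Combined with (i), this is \eqref{eq_weighted}.
\end{enumerate}

Step (ii) is a variant of the Marcus--Tardos bound that allows multiplicities and is sensitive to locality. We prove it in full, but the method owes much to earlier work. The graph of lenses goes back to Tamaki and Tokuyama \cite{TT}, and the use of its four-cycles to Agarwal et al.\ \cite{ANPPSS}. Summing squares of signed counts over blocks is the method of Pinchasi and Radoi\v ci\'c \cite{PR}. Marcus and Tardos \cite{MT} used dyadic blocks, and Janzer, Janzer, Methuku and Tardos \cite{JJMT} removed the logarithm from their bound. Tangency graphs were edge-ordered by abscissa in \cite{KP}, and the basic case of (ii) could be deduced from Lemma \ref{lem_cycle} and the bounds for edge-ordered four-cycles in \cite{GMNPTV,JJMT}. Chan and Zheng \cite{CZ} also use a binary tree of slabs, the number of pairs with a common neighbor, and the observation in Lemma \ref{lem_cycle}(a). Our count is short because the contributions of the two diagonals of a four-cycle cancel exactly. Step (iii) follows the usual analysis of the greedy algorithm for set cover.

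\subsection{Notation}
We write $X\lesssim Y$ or $X=O(Y)$ for $X\leq CY$, and $X\sim Y$ for $X\lesssim Y\lesssim X$. The constant $C$ depends only on $K$, except in Section \ref{sec_proj}, where it may depend on $\gamma$ and $\mu$. For $S\subset F$ we write $m_S=\sum_{f\in S}\one_{f^\delta}$. The ball $B(y,r)$ is closed, and $\mathcal H^s_\infty$ denotes Hausdorff content.

\section{From Theorem \ref{thm_weighted} to Theorems \ref{thm_main} and \ref{thm_proj}}

\subsection{Proof of Theorem \ref{thm_main}}\label{sec_deduce}
Since $\diam F\leq K$, \eqref{eq_KT} gives $\#F\leq K\delta^{-1-\eps}$. It also gives \eqref{eq_F} with $M=K\delta^{-\zeta-\eps}$: it suffices to check this for $r\leq K$, where $r^\zeta\leq Kr^\alpha$. The measure $d\nu=\delta^{\alpha-1+\eps}\one_{A\cap I}\,dx$ satisfies \eqref{eq_nu}. Hence
\[
\int_Em_F^{3/2}\leq\delta^{1-\alpha-\eps}\iint m_F^{3/2}\,dy\,d\nu\lesssim\Lambda^4\delta^{2-\alpha/2-\zeta/2-3\eps/2}\,\#F.
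\]
As $\Lambda\leq\log_2(K\delta^{-2-\eps})$, this implies \eqref{eq_main} for small $\delta$.\qed

\subsection{Proof of Theorem \ref{thm_proj}}\label{sec_proj}
We use Frostman's lemma \cite[Appendix B]{BP}: if $X\subset\RR^d$ is analytic and $0<\alpha<\dim X$, then some non-zero Borel measure with compact support in $X$ gives mass at most $(\diam B)^\alpha$ to every ball $B$.

We may assume that $I=[0,1]$ and $s>0$. Suppose that the exceptional set $\Theta$ has dimension greater than $s$, and fix $s<\alpha<\min\{\dim Z,\dim\Theta\}$. Let $\mu$ be a Frostman measure of exponent $\alpha$ with compact support $Z_0\subset Z$. After a dilation, we have $Z_0\subset B(0,1)$ and $\mu(B(z,r))\lesssim r^\alpha$. The set
\[
\Theta_0=\{\theta\in I\colon\mathcal H^s_\infty(Z_0\cdot\gamma(\theta))=0\}
\]
contains $\Theta$. It is a $G_\delta$ set, because an open cover of one projection of $Z_0$ also covers all nearby projections. So $\Theta_0$ carries a non-zero measure $\nu$ satisfying \eqref{eq_nu}. Let $\mu_\theta$ be the image of $\mu$ under $z\mapsto z\cdot\gamma(\theta)$.

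Put $f_z(\theta)=z\cdot\gamma(\theta)$. By the hypothesis on $\gamma$ and compactness,
\[
|f_z(\theta)|+|f_z'(\theta)|+|f_z''(\theta)|\sim|z|\sim\norm{f_z}\qquad(z\in\RR^3,\ \theta\in I).
\]
Since $f_z$ is linear in $z$, the family $\{f_z\colon z\in Z_0\}$ is $K$-cinematic for some $K=K(\gamma)$.

Let $0<\rho\leq1/8$ and $\delta=4\rho$. Partition $\RR^3$ into a grid of cubes of diameter $2\rho$. For each cube $q$ with $\mu(q)>0$, choose $z_q\in q\cap Z_0$ and put $\lceil\delta^{-3}\mu(q)\rceil$ copies of $f_{z_q}$ into $F$. Then $\#F\lesssim\delta^{-3}$. The left side of \eqref{eq_F} is $\lesssim\delta^{-3}r^\alpha+\delta^{-3}\min\{r,1\}^3$, so we may take $M\sim\delta^{-3}$. Moreover $\mu_\theta(B(y,2\rho))\leq\delta^3m_F(\theta,y)$. Theorem \ref{thm_weighted} therefore gives
\[
\iint\mu_\theta(B(y,2\rho))^{3/2}\,dy\,d\nu(\theta)\lesssim\rho^{1+\alpha/2}|\log\rho|^4.
\]
For each $\theta$, Fubini's theorem shows that
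\[
2\rho\int\mu_\theta(B(y',\rho))^{1/2}d\mu_\theta(y')\leq\iint_{|y-y'|\leq\rho}\mu_\theta(B(y,2\rho))^{1/2}dy\,d\mu_\theta(y')\leq\int\mu_\theta(B(y,2\rho))^{3/2}dy.
\]
Consequently
\[
\iint\big(\rho^{-s}\mu_\theta(B(y,\rho))\big)^{1/2}d\mu_\theta(y)\,d\nu(\theta)\lesssim\rho^{(\alpha-s)/2}|\log\rho|^4.
\]
The right side is summable over dyadic $\rho\leq1/8$. Hence there is $\theta\in\Theta_0$ such that $\sup_{\rho>0}\rho^{-s}\mu_\theta(B(y,\rho))$ is finite for $\mu_\theta$-almost every $y$. Choose $Y\subset Z_0\cdot\gamma(\theta)$ with $\mu_\theta(Y)>0$ on which this supremum is at most some constant $C_1$. Every interval $Q$ meeting $Y$ has $\mu_\theta(Q)\leq C_1|Q|^s$, so $\mathcal H^s_\infty(Y)>0$. This contradicts $\theta\in\Theta_0$.\qed

\section{The geometry of a pair of cinematic functions}\label{sec_geom}
From now on, $F$, $\nu$ and $\delta$ are as in Theorem \ref{thm_weighted}. Put $c=1/(6K)$. We can cover $I\cap[0,1]$ by $O(1)$ compact intervals $J\subset I$ of length at most $c$, so it suffices to bound the integral in \eqref{eq_weighted} over one strip $J\times\RR$. Fix $J$, and translate so that $J\subset[0,1)$.

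The first lemma is taken from \cite[Section 3]{KOV} and \cite[Section 3.1]{PYZ}. We include the proof.

\begin{lem}\label{lem_zeros}
Let $f,g\in F$ and $h=f-g$. One of the functions $|h|$, $|h'|$, $|h''|$ is at least $c\norm h$ throughout $J$. In particular, if $h\neq0$ then $h$ has at most two zeros in $J$.
\end{lem}

\begin{proof}
Both $h$ and $h'$ vary by at most $c\norm h$ on $J$. If each of $|h|$ and $|h'|$ is less than $c\norm h$ somewhere in $J$, then both are less than $2c\norm h$ throughout $J$, and \eqref{eq_cin} gives $|h''|\geq2c\norm h$ on $J$. The last claim follows from Rolle's theorem.
\end{proof}

The part of $f^\delta\cap g^\delta$ above $J$ projects onto the set
\[
T(f,g)=\{x\in J\colon|f(x)-g(x)|\leq2\delta\}.
\]
Call the pair $\{f,g\}$ \emph{trivial} if $\norm{f-g}\leq12K\delta$, or if $T(f,g)$ is contained in an interval of length $\delta$. Part (b) of the next lemma is a form of the standard intersection estimate of Kolasa and Wolff \cite{KW}.

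\begin{lem}\label{lem_pair}
Every non-trivial pair can be given an order $(f,g)$ and an integer \emph{level} $j$, with $0\leq j\leq\log_2(2/\delta)$, so that the following hold.
\begin{enumerate}[(a)]
\item Exactly one point $x_0\in J\cap2^{-j}\ZZ$ satisfies $f(x_0)\leq g(x_0)+2\delta$, and $T(f,g)\subset[x_0-2^{-j},x_0+2^{-j}]$.
\item $T(f,g)$ is covered by two intervals of length $O(2^j\delta/\norm{f-g})$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $h=f-g$, $t=\norm h$ and $T=T(f,g)$. As $T\neq\varnothing$ and $ct>2\delta$, we cannot have $|h|\geq ct$ throughout $J$. By Lemma \ref{lem_zeros}, we can order the pair so that $h'\geq ct$ on $J$ or $h''\geq ct$ on $J$. In both cases $\{x\in J\colon h(x)\leq2\delta\}$ is an interval $[a,b]$. It contains $T$, so $\delta<b-a<1$.

Let $j\geq0$ be the largest integer for which $[a,b]$ contains at most one point of $2^{-j}\ZZ$. Then $[a,b]$ contains two consecutive points of $2^{-j-1}\ZZ$, and one of them, say $x_0$, lies in $2^{-j}\ZZ$. Thus
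\[
b-a\geq2^{-j-1},\qquad[a,b]\subset(x_0-2^{-j},x_0+2^{-j}).
\]
This proves (a), and shows that $\delta<2^{1-j}$.

If $h'\geq ct$, then $\diam T\leq4\delta/(ct)$, which gives (b). If $h''\geq ct$, then $h(x)+\frac{ct}2(x-a)(b-x)$ is convex, and hence at most $2\delta$ on $[a,b]$. So each $x\in T$ satisfies $(x-a)(b-x)\leq8\delta/(ct)$. One of the two factors is at least $2^{-j-2}$, and therefore $x$ is within $O(2^j\delta/t)$ of $a$ or $b$.
\end{proof}

\section{Lens graphs and a decomposition into stars}
The following definition records the last claim of Lemma \ref{lem_zeros} and the first claim of Lemma \ref{lem_pair}(a). Nothing else about the curves is used in this section.

\begin{defn}
Let $j\geq0$ be an integer. A \emph{lens graph of level $j$} is a finite simple bipartite graph, with vertex classes called \emph{upper} and \emph{lower}, in which each vertex $u$ carries a continuous function on $J$, also denoted by $u$, subject to two conditions.
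\begin{enumerate}
\item[(L1)] Two functions in the same class are either identical or agree at no more than two points.
\item[(L2)] If an upper vertex $u$ is adjacent to a lower vertex $w$, then exactly one point $x\in J\cap2^{-j}\ZZ$ satisfies $u(x)\leq w(x)$.
\end{enumerate}
The point in (L2) is the \emph{label} of the edge, and is denoted by $x_{uw}=x_{wu}$. A \emph{star} is a non-empty set of edges with a common endpoint, its \emph{center}, and a common label.
\end{defn}

\begin{prop}\label{prop_stars}
Let $G$ be a lens graph of level $j$ with $n$ vertices. Suppose that at most $N$ vertices lie within graph distance two of any given vertex. Then the edges of $G$ can be partitioned into stars whose sizes $d_1,d_2,\dots$ satisfy
\[
\sum_i\sqrt{d_i}\leq3(j+1)(1+2\log n)\,n\sqrt N.
\]
\end{prop}

\subsection{Wedges and four-cycles}
A \emph{wedge} is an ordered triple $(u,w,v)$ such that $uw$ and $wv$ are edges with different labels. The middle vertex $w$ may belong to either class. The \emph{sign} of the wedge is
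\[
\sigma(u,w,v)=\sgn(x_{wv}-x_{uw})=-\sigma(v,w,u).
\]
A four-cycle is \emph{proper} if any two consecutive edges have different labels.

\begin{lem}\label{lem_cycle}
The following hold in any lens graph.
\begin{enumerate}[(a)]
\item If $(u,w,v)$ is a wedge, then $u-v$ takes non-zero values of opposite signs at $x_{uw}$ and $x_{wv}$.
\item The edges of a proper four-cycle can be listed in cyclic order as $e_1,e_2,e_3,e_4$ so that their labels are strictly increasing.
\end{enumerate}
\end{lem}

\begin{proof}
Let $(u,w,v)$ be a wedge and let $x=x_{uw}$. Since $x\neq x_{wv}$, condition (L2) gives
\begin{equation}\label{eq_sign}
\begin{aligned}
u(x)&\leq w(x)<v(x)&&\text{if $u,v$ are upper,}\\
u(x)&\geq w(x)>v(x)&&\text{if $u,v$ are lower.}
\end{aligned}
\end{equation}
Applying this also to $(v,w,u)$, we obtain (a).

Now consider a proper four-cycle. By \eqref{eq_sign}, at the label of any of its edges, the upper end of that edge lies strictly below the other upper vertex, and the lower end lies strictly above the other lower vertex. So the label determines the edge, and the four labels are distinct. Number the edges $e_1,\dots,e_4$ by increasing label. If $e_1$ and $e_3$ shared a vertex $u$, then $e_2$ and $e_4$ would share the opposite vertex $v$. By \eqref{eq_sign}, the sign of $u-v$ would alternate at the four labels, contrary to (L1). Hence $e_1$ is opposite to $e_3$, which is (b).
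\end{proof}

\subsection{Counting edges}

\begin{lem}\label{lem_edges}
Let $G$ be as in Proposition \ref{prop_stars}, and put $L=j+1$. If every star in $G$ has at most $k$ edges, then $G$ has at most $3Ln\sqrt{kN}$ edges.
\end{lem}

\begin{proof}
Let $W$ be the number of wedges. Let $\mathcal D$ be the set of half-open dyadic intervals in $[0,1)$ of length at least $2^{-j}$, so that each point of $J$ lies in $L$ of them. For $Q\in\mathcal D$, let $\mathcal W_Q$ be the set of wedges with both labels in $Q$. For vertices $u,v$, define
\[
\sigma_Q(u,v)=\sum_{w\colon(u,w,v)\in\mathcal W_Q}\sigma(u,w,v).
\]

\medskip\noindent\textbf{Step 1: the four-cycles cancel.}
Fix $Q$ and expand
\begin{equation}\label{eq_expand}
\sum_{u,v}\sigma_Q(u,v)^2=-\sum\sigma(u,w,v)\,\sigma(v,w',u).
\end{equation}
The sum on the right is over all $(u,w,v,w')$ such that $(u,w,v)$ and $(v,w',u)$ belong to $\mathcal W_Q$. Given $(u,w,v)$, at most $2k$ choices of $w'$ satisfy $x_{uw'}=x_{uw}$ or $x_{vw'}=x_{vw}$; these include $w'=w$. Such terms contribute at most $2k\,\#\mathcal W_Q$.

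The remaining quadruples are exactly the proper four-cycles with all labels in $Q$, read from any vertex in either direction. They are permuted by the rotation $(u,w,v,w')\mapsto(w,v,w',u)$. By Lemma \ref{lem_cycle}(b), as we go around such a cycle the label rises three times and falls once, or the reverse. Thus
\[
\sigma(u,w,v)\,\sigma(v,w',u)=-\,\sigma(w,v,w')\,\sigma(w',u,w).
\]
So the rotation changes the sign of each remaining term of \eqref{eq_expand}, and these terms sum to zero. Summing over $Q$, we get
\begin{equation}\label{eq_upper}
\sum_{Q\in\mathcal D}\sum_{u,v}\sigma_Q(u,v)^2\leq2kLW.
\end{equation}

\medskip\noindent\textbf{Step 2: the signed sums detect every wedge.}
The labels of a wedge are distinct points of $2^{-j}\ZZ$. So there is a unique $Q\in\mathcal D$ whose left and right halves $Q^-,Q^+\in\mathcal D$ contain one label each. We say that $Q$ \emph{splits} the wedge.

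For fixed $u$, $v$ and $Q$, all wedges $(u,w,v)$ split by $Q$ have the same sign. Otherwise there would be $w,w'$ with $x_{uw},x_{vw'}\in Q^-$ and $x_{wv},x_{w'u}\in Q^+$. Then $uwvw'$ would be a proper four-cycle with its two smallest labels on opposite edges, contrary to Lemma \ref{lem_cycle}(b). The number of these wedges is therefore $|\sigma_Q(u,v)-\sigma_{Q^-}(u,v)-\sigma_{Q^+}(u,v)|$. By the triangle inequality,
\begin{equation}\label{eq_lower}
W\leq2\sum_{Q\in\mathcal D}\sum_{u,v}|\sigma_Q(u,v)|.
\end{equation}

\medskip\noindent\textbf{Step 3: Cauchy--Schwarz.}
Suppose that $\sigma_Q(u,v)\neq0$. Then $u$ and $v$ have a common neighbor, which leaves at most $nN$ choices for $(u,v)$. By Lemma \ref{lem_cycle}(a), $u-v$ is not identically zero and has a zero in $Q$. By (L1), this leaves at most $2L$ choices for $Q$. So at most $2LnN$ terms in \eqref{eq_lower} are non-zero, and \eqref{eq_upper} gives $W^2\leq4\cdot2LnN\cdot2kLW$. That is,
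\[
W\leq16kL^2nN.
\]
Finally, $\sum_w\deg(w)^2$ counts the triples $(u,w,v)$ for which $uw$ and $wv$ are edges. At most $k\sum_w\deg(w)\leq knN$ of these are not wedges. If $G$ has $e$ edges, then
\[
(2e)^2\leq n\sum_w\deg(w)^2\leq n(W+knN)\leq17kL^2n^2N.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop_stars}}
Delete the edges of a largest star, and repeat until no edges remain. Let $d_i$ be the size of the $i$-th star, and let $R_i=d_i+d_{i+1}+\cdots$. Just before the $i$-th deletion, we have a lens graph with $R_i$ edges and no star larger than $d_i$. Lemma \ref{lem_edges} gives $R_i\leq3Ln\sqrt{d_iN}$, and hence
\[
\sqrt{d_i}\leq3Ln\sqrt N\,\frac{d_i}{R_i}\leq3Ln\sqrt N\sum_{R_{i+1}<r\leq R_i}\frac1r.
\]
Now sum over $i$, and use $R_1\leq n^2$.\qed

\section{Proof of Theorem \ref{thm_weighted}}

\subsection{Charging each pair to one of its curves}
A \emph{cover} is a finite list of entries $(f,S)$, with $f\in F$ and $S\subset F$, that has the following property: for all $f,g\in F$, equal or not, the list contains an entry $(f,S)$ with $g\in S$ or an entry $(g,S)$ with $f\in S$. Define
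\[
\cost(f,S)=\nu\Big(\bigcup_{g\in S}T(f,g)\Big)^{1/2}\Big(\sum_{g\in S}\nu(T(f,g))\Big)^{1/2}.
\]

\begin{lem}\label{lem_cost}
For every cover,
\[
\int_J\int_\RR m_F^{3/2}\,dy\,d\nu\leq4\delta\sum_{(f,S)}\cost(f,S).
\]
\end{lem}

\begin{proof}
At each point, $m_F^2$ counts the ordered pairs $(f,g)$ for which $f^\delta\cap g^\delta$ contains that point. Thus $m_F^2\leq2\sum_{(f,S)}\one_{f^\delta}\,m_S$. Since $m_S\leq m_F^{1/2}m_S^{1/2}$, it follows that
\[
m_F^{3/2}\leq2\sum_{(f,S)}\one_{f^\delta}\,m_S^{1/2}.
\]
If $x\in J$ and $(x,y)\in f^\delta$, then $m_S(x,y)\leq\sum_{g\in S}\one_{T(f,g)}(x)$. Integrating in $y$ and then applying Cauchy--Schwarz in $x$, we obtain
\[
\int_J\int_\RR\one_{f^\delta}\,m_S^{1/2}\,dy\,d\nu\leq2\delta\int_J\Big(\sum_{g\in S}\one_{T(f,g)}\Big)^{1/2}d\nu\leq2\delta\cost(f,S).\qedhere
\]
\end{proof}

It remains to construct a cover of total cost $O(\Lambda^4M^{1/2}\delta^{\alpha/2}\#F)$.

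\subsection{The trivial pairs}
For each $f\in F$, take the entry $(f,S_f)$, where $S_f$ consists of all $g\in F$ such that $\{f,g\}$ is trivial. In particular, $f\in S_f$. We have $\nu(J)\leq1$ by \eqref{eq_nu}, and $\#F\leq MK^\alpha$ by \eqref{eq_F}. Treating the two kinds of trivial pairs separately, we find that
\[
\cost(f,S_f)^2\leq\sum_{g\in S_f}\nu(T(f,g))\leq M(12K\delta)^\alpha+\delta^\alpha\#F\lesssim M\delta^\alpha.
\]
These entries have total cost $O(M^{1/2}\delta^{\alpha/2}\#F)$.

\subsection{The non-trivial pairs}
Give each non-trivial pair an order and a level by Lemma \ref{lem_pair}. For each integer $0\leq j\leq\log_2(2/\delta)$ and each power of two $t\in[\delta,2K]$, define a bipartite graph $G_{j,t}$ on two copies of $F$ as follows. The upper copy of $f$ carries the function $f$, and the lower copy of $g$ carries $g+2\delta$. They are adjacent if $(f,g)$ is a non-trivial pair, in its chosen order, with level $j$ and with $t/2<\norm{f-g}\leq t$. There are $O(\Lambda^2)$ such graphs, and every non-trivial pair is an edge of one of them.

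By Lemmas \ref{lem_zeros} and \ref{lem_pair}(a), $G_{j,t}$ is a lens graph of level $j$ with $n=2\#F$ vertices. Vertices within graph distance two of each other come from members of $F$ at distance at most $2t$. By \eqref{eq_F}, Proposition \ref{prop_stars} applies with $N=2M(2t)^\alpha$, and partitions the edges into stars with
\begin{equation}\label{eq_sum}
\sum_i\sqrt{d_i}\lesssim\Lambda^2M^{1/2}t^{\alpha/2}\,\#F.
\end{equation}

For each star, take the entry $(f,S)$, where $f\in F$ corresponds to its center and $S\subset F$ to its other endpoints. Let $x_0$ be its label. By Lemma \ref{lem_pair} and \eqref{eq_nu}, the sets $T(f,g)$ with $g\in S$ all lie in $[x_0-2^{-j},x_0+2^{-j}]$, and each has $\nu$-measure $O((2^j\delta/t)^\alpha)$. Therefore
\[
\cost(f,S)^2\lesssim2^{-j\alpha}\cdot(\#S)(2^j\delta/t)^\alpha=(\#S)(\delta/t)^\alpha.
\]
By \eqref{eq_sum}, the entries coming from $G_{j,t}$ have total cost $O(\Lambda^2M^{1/2}\delta^{\alpha/2}\#F)$.

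The entries from all the graphs $G_{j,t}$, together with the entries $(f,S_f)$, form a cover of total cost $O(\Lambda^4M^{1/2}\delta^{\alpha/2}\#F)$. Lemma \ref{lem_cost}, summed over the $O(1)$ intervals $J$, now gives \eqref{eq_weighted}.\qed

\begin{thebibliography}{99}

\bibitem{ANPPSS} P.~K. Agarwal, E.~Nevo, J.~Pach, R.~Pinchasi, M.~Sharir and S.~Smorodinsky. Lenses in arrangements of pseudo-circles and their applications. \emph{J. ACM} 51 (2004), 139--186.

\bibitem{BP} C.~J. Bishop and Y.~Peres. \emph{Fractals in Probability and Analysis}. Cambridge University Press, 2017.

\bibitem{CZ} T.~M. Chan and D.~W. Zheng. Cutting circles and parabolas into fewer pseudosegments. arXiv:2612.08300.

\bibitem{FO} K.~F\"assler and T.~Orponen. On restricted families of projections in $\RR^3$. \emph{Proc. London Math. Soc.} 109 (2014), 353--381.

\bibitem{GGM} S.~Gan, L.~Guth and D.~Maldague. An exceptional set estimate for restricted projections to lines in $\RR^3$. \emph{J. Geom. Anal.} 34 (2024).

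\bibitem{GMNPTV} D.~Gerbner, A.~Methuku, D.~Nagy, D.~P\'alv\"olgyi, G.~Tardos and M.~Vizer. Tur\'an problems for edge-ordered graphs. \emph{J. Combin. Theory Ser. B} 160 (2023), 66--113.

\bibitem{JJMT} B.~Janzer, O.~Janzer, A.~Methuku and G.~Tardos. Tight bounds for intersection-reverse sequences, edge-ordered graphs, and applications. \emph{J. London Math. Soc.} 112 (2025), e70324.

\bibitem{KOV} A.~K\"aenm\"aki, T.~Orponen and L.~Venieri. A Marstrand-type restricted projection theorem in $\RR^3$. arXiv:1708.04859.

\bibitem{Kaufman} R.~Kaufman. On Hausdorff dimension of projections. \emph{Mathematika} 15 (1968), 153--155.

\bibitem{KP} B.~Keszegh and D.~P\'alv\"olgyi. The number of tangencies between two families of curves. arXiv:2111.08787.

\bibitem{KW} L.~Kolasa and T.~Wolff. On some variants of the Kakeya problem. \emph{Pacific J. Math.} 190 (1999), 111--154.

\bibitem{MT} A.~Marcus and G.~Tardos. Intersection reverse sequences and geometric applications. \emph{J. Combin. Theory Ser. A} 113 (2006), 675--691.

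\bibitem{Marstrand} J.~M. Marstrand. Some fundamental geometrical properties of plane sets of fractional dimensions. \emph{Proc. London Math. Soc.} 4 (1954), 257--302.

\bibitem{PR} R.~Pinchasi and R.~Radoi\v ci\'c. On the number of edges in a topological graph with no self-intersecting cycle of length 4. In \emph{Towards a Theory of Geometric Graphs}, Contemp. Math. 342, Amer. Math. Soc., 2004, 233--243.

\bibitem{PYZ} M.~Pramanik, T.~Yang and J.~Zahl. A Furstenberg-type problem for circles, and a Kaufman-type restricted projection theorem in $\RR^3$. arXiv:2207.02259.

\bibitem{Schlag} W.~Schlag. On continuum incidence problems related to harmonic analysis. \emph{J. Funct. Anal.} 201 (2003), 480--521.

\bibitem{TT} H.~Tamaki and T.~Tokuyama. How to cut pseudoparabolas into segments. \emph{Discrete Comput. Geom.} 19 (1998), 265--290.

\bibitem{Wolff97} T.~Wolff. A Kakeya-type problem for circles. \emph{Amer. J. Math.} 119 (1997), 985--1026.

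\bibitem{Wolff00} T.~Wolff. Local smoothing type estimates on $L^p$ for large $p$. \emph{Geom. Funct. Anal.} 10 (2000), 1237--1288.

\bibitem{Zahl} J.~Zahl. On maximal functions associated to families of curves in the plane. arXiv:2307.05894.

\end{thebibliography}
\end{document}
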